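\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\sub}{\subseteq}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Hilbert quantum logic is not finitely axiomatisable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hilbert quantum logic consists of the equations true in the ortholattice of closed subspaces of a Hilbert space. We show that in every dimension from three upwards, finite or infinite, these equations have no finite basis, and no basis in finitely many variables. The proof uses subspace lattices over fields in which $-1$ is a sum of squares, but only of very many. Ultraproducts of Euclidean polarities are then used to embed every ortholattice into the MacNeille completion of a modular ortholattice. It follows that no equation of infinite-dimensional Hilbert space, beyond those of all ortholattices, corresponds to a first-order condition on orthogonality. Finally, the quasi-equations of that space are shown to form a $\Pi^1_1$-hard set, so they have no recursive axiomatisation.
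\end{abstract}

\maketitle

\section{The search for the laws of Hilbert space}

In 1936 Birkhoff and von Neumann \cite{bvn} proposed that the propositions about a quantum system should be treated as closed subspaces of a Hilbert space $H$, with intersection for conjunction and orthogonal complement for negation. These subspaces form an ortholattice $\LL(H)$. It is modular when $H$ is finite-dimensional, and in general satisfies the weaker orthomodular law. Much of the later work on quantum logic took that law as its only special axiom.

There are however further laws. The first, the orthoarguesian equation, was found by Day in the 1970s (see \cite{gg}). Godowski \cite{god} then gave an infinite sequence of equations that hold in $\LL(H)$ because it has enough states. More families were obtained by Mayet \cite{may85,may06}, who also showed that some of them are sensitive to the characteristic of the scalars when Hilbert space is replaced by a more general Hermitian space. Megill and Pavi\v{c}i\'c \cite{mp} extended Day's equation to an infinite family. The full equational theory of $\LL(H)$ is known as \emph{Hilbert quantum logic}, and the problem of axiomatising it is discussed as open in \cite{dcg,mp}.

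These discoveries do not settle whether finitely many axioms suffice. Godowski proved that his own equations have no finite basis. But a single stronger equation, also true in $\LL(H)$, might imply them all. To exclude that, one needs ortholattices that lie outside the variety generated by $\LL(H)$ and yet satisfy any prescribed finite part of its theory, including the laws that nobody has written down.

There has also been work on decision problems. In each fixed finite dimension the theory is decidable by Tarski's theorem on real closed fields \cite{dhmw}. Herrmann \cite{herr} showed that the equations common to all finite dimensions are decidable, while the quasi-equations are not. Fritz \cite{fritz} proved that the quasi-equations of an infinite-dimensional $\LL(H)$ are undecidable. That result leaves room for a recursive axiomatisation of them.

A different way to describe a logic is by conditions on frames. Goldblatt \cite{gold74} interpreted orthologic in sets with an orthogonality relation, and showed in \cite{gold84} that the orthomodular law is not a first-order property of that relation. The obstruction lies in incomplete inner product spaces, which Adams \cite{adams} had used to show that the MacNeille completion of a modular ortholattice need not be orthomodular. Recently Higuchi \cite{hig} has constructed an orthomodular lattice that has no orthomodular completion of any kind.

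The method of Section 5 comes from Goldblatt's study of ultraproducts of polarities \cite{gold18}, which builds on Gehrke, Harding and Venema \cite{ghv}. Its central idea is to take the ultraproduct of the structures $P_i$ that underlie a family of complete lattices $P_i^+$. The ultraproduct of the lattices then embeds into the lattice $(\prod_U P_i)^+$, which serves as its MacNeille completion. That paper uses the idea to generate canonical varieties. We apply it to orthogonality between vectors. With the dimension fixed, \L o\'s's theorem shows that the ultraproduct can remove a defect that is present in the scalars of every factor. With the dimension growing, it produces new stable sets that violate every law special to Hilbert space.

We obtain three results. Throughout, Hilbert spaces may be real or complex.
\begin{enumerate}
\item If $\dim H\ge3$, then the equations of $\LL(H)$ do not follow from any set of universal sentences true in $\LL(H)$ that uses only finitely many variables. In particular they have no finite basis.
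\item If an equation holds in an infinite-dimensional $\LL(H)$, and the frames validating it form an elementary class, then it holds in all ortholattices.
\item If $H$ is infinite-dimensional, then the set of quasi-equations true in $\LL(H)$ is $\Pi^1_1$-hard.
\end{enumerate}

Section 2 sets out what we need about frames and their ultraproducts. Section 3 constructs subspace lattices in which a long Godowski equation fails. Section 4 shows that an ultraproduct of them satisfies all the laws of Euclidean space, and deduces (1). This part rests on two theorems of Pfister about sums of squares. Section 5 proves (2) by embedding an arbitrary ortholattice into the stable set lattice of an ultraproduct of Euclidean frames. Section 6 proves (3) by a direct coding of computations, which does not use ultraproducts.

\section{Orthoframes and their ultraproducts}

An \emph{ortholattice} is a bounded lattice, with $0\ne1$, that has an order-reversing involution $x\mapsto x'$ satisfying $x\land x'=0$. An inequality $s\le t$ between terms is regarded as the equation $s\land t=s$. A \emph{quasi-equation} is an implication from a finite conjunction of equations to an equation.A \emph{polarity} is a triple $(X,Y,R)$ with $R\sub X\times Y$. An \emph{orthoframe}, or just \emph{frame}, is a polarity $P=(X,X,\perp)$ in which $X$ is non-empty and $\perp$ is symmetric and irreflexive. For $A\sub X$, put $A^\perp=\{x: x\perp y\text{ for all }y\in A\}$. The set $A$ is \emph{stable} if $A=A^{\perp\perp}$, or equivalently if it has the form $B^\perp$. The stable sets form a complete ortholattice $P^+$, with intersection as meet and $A^\perp$ as orthocomplement. The frame \emph{validates} the equations that are true in $P^+$.

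Let $E\ne0$ be a real or complex inner product space, or a vector space over a field with a symmetric bilinear form that is \emph{anisotropic}, meaning that $\ip vv=0$ only if $v=0$. The non-zero vectors of $E$ form a frame $P(E)$ under orthogonality. We identify $P(E)^+$ with the ortholattice $\LL(E)$ of subspaces $A$ satisfying $A=A^{\perp\perp}$. In a Hilbert space these are the closed subspaces. In finite dimension they are all the subspaces, so $\LL(E)$ is modular. In both cases $E=A\oplus A^\perp$, and we write $\pi_A$ for the orthogonal projection onto $A$. The space $K^d$ over a field $K$ always carries the form $\sum_j x_jy_j$. The frames $P(\R^n)$ are called \emph{Euclidean}.

A \emph{MacNeille completion} of a lattice is an embedding into a complete lattice whose image is both join-dense and meet-dense. The following is the orthoframe form of \cite[Theorems 5.3 and 6.1]{gold18}. We include the proof to account for the orthocomplement.

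\begin{theorem}\label{ultra}
For any frames $\{P_i:i\in I\}$ and any ultrafilter $U$ on $I$, there is an ortholattice embedding
\[\textstyle \theta\colon\prod_U(P_i^+)\mono(\prod_UP_i)^+ \]
that is a MacNeille completion.
\end{theorem}
\begin{proof}
For $\alpha\in\prod_I P_i^+$, put $\theta(\alpha^U)=\{f^U:\{i:f(i)\in\alpha(i)\}\in U\}$. This is the interpretation in the ultraproduct of a unary predicate that names $\alpha(i)$ in each $P_i$. By \L o\'s's theorem $\theta$ is well defined and injective, preserves intersections and the bounds, and satisfies $\theta(\alpha^U)^\perp=\theta((\alpha^\perp)^U)$. Hence its values are stable and it is an ortholattice embedding.

If $\alpha(i)=\{f(i)\}^\perp$ for all $i$, then $\theta(\alpha^U)=\{f^U\}^\perp$. Every stable set is an intersection of sets of this kind, so the image of $\theta$ is meet-dense. Being closed under orthocomplements, it is also join-dense.
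\end{proof}

Next we record some embeddings. If $K\sub K'$ are fields and $(K')^d$ is anisotropic, then passing to $K'$-spans embeds $\LL(K^d)$ into $\LL((K')^d)$, since sums, intersections and orthogonal complements are all computed by solving linear equations. Similarly, for any Hilbert space $H_0\ne0$, the map $A\mapsto A\otimes H_0$ embeds $\LL(\R^d)$ into $\LL(H_0^d)$. So $\LL(\R^d)$ embeds into $\LL(H)$ whenever the dimension of $H$ is $d$ or is infinite.

A field is \emph{formally real} if $-1$ is not a sum of squares in it.

\begin{lemma}\label{real}
If $K$ is formally real, then every universal sentence true in $\LL(\R^d)$ is true in $\LL(K^d)$.
\end{lemma}
\begin{proof}
Let $R$ be a real closure of $K$. Representing subspaces by their projection matrices interprets $\LL(R^d)$ in $R$, by formulas that do not depend on $R$. All real closed fields are elementarily equivalent, by Tarski's theorem. So the sentence holds in $\LL(R^d)$, and hence in its subalgebra $\LL(K^d)$.
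\end{proof}

\section{A spiral that closes}

Write $x\to y$ for the term $x'\lor(x\land y)$. We use Godowski's equations in the form
\[
\tag{$G_n$}
(x_1\to x_2)\land\cdots\land(x_{n-1}\to x_n)\land(x_n\to x_1)\ \le\ x_2\to x_1 .
\]
In a Hilbert space, or a finite-dimensional anisotropic space, $A\to B$ is the orthogonal sum $A^\perp\oplus(A\cap B)$. Therefore
\begin{equation}\label{hook}
v\in A\to B\quad\text{iff}\quad \pi_Av\in B.
\end{equation}

\begin{lemma}[Godowski \cite{god}]\label{godowski}
Every $G_n$ holds in $\LL(H)$, for every Hilbert space $H$.
\end{lemma}
\begin{proof}
Suppose $v\in A_j\to A_{j+1}$ for all $j$, with indices taken modulo $n$, and put $u_j=\pi_{A_j}v$. By \eqref{hook}, $u_j$ lies in both $A_j$ and $A_{j+1}$. So it is orthogonal to $v-u_j$ and to $v-u_{j+1}$, and hence to $u_{j+1}-u_j$. Thus
\[ \|u_{j+1}\|^2=\|u_j\|^2+\|u_{j+1}-u_j\|^2 .\]
Summing over $j$ shows that all the $u_j$ are equal. Then $\pi_{A_2}v=u_1\in A_1$, so $v\in A_2\to A_1$.
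\end{proof}

The last step uses the fact that a sum of squares vanishes only when its terms do. We now show that this use is essential. The configuration is the spiral familiar from Piron's approach to Gleason's theorem \cite{piron}: a point moves in a plane, each step being perpendicular to its current radius. Over the reals the point can only move outwards. Over other fields it may return to where it began.

\begin{lemma}\label{spiral}
Suppose that $K^d$ is anisotropic, with $d\ge3$, and that $t_1,\dots,t_r\in K$ satisfy
\begin{equation}\label{product}
t_1\ne0\quad\text{and}\quad (1+t_1^2)\cdots(1+t_r^2)=1.
\end{equation}
Then $G_{2r}$ fails in $\LL(K^d)$.
\end{lemma}
\begin{proof}
By anisotropy, $-1$ is not a square in $K$. Identify $K^2$ with the field $K(i)$, where $i^2=-1$, so that $iz$ is orthogonal to $z$. We work in the subspace $K(i)\oplus K$ of $K^d$ given by the first three coordinates.

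Put $n=2r$ and $t_{r+j}=-t_j$ for $1\le j\le r$. Then $\prod_{j=1}^n(1+it_j)=1$ by \eqref{product}. So the elements defined by $z_1=1$ and $z_{j+1}=z_j/(1+it_j)$ satisfy $z_{n+1}=z_1$. Let
\[ v=(0,1),\qquad p_j=(z_j,1),\qquad h_j=(iz_j,0),\]
and let $A_j$ be the span of $p_j$ and $h_j$. Since $h_j$ is orthogonal to both $p_j$ and $v$, while $\ip v{p_j}=1$, we have $\pi_{A_j}v=p_j/\ip{p_j}{p_j}$. But $p_j=p_{j+1}+t_jh_{j+1}\in A_{j+1}$. Hence by \eqref{hook}, $v\in A_j\to A_{j+1}$ for all $j$ modulo $n$.

If also $v\in A_2\to A_1$, then $p_2\in A_1$. Comparing last coordinates gives $p_2=p_1+sh_1$ for some $s\in K$, so $z_2=1+is$. However $z_2=(1-it_1)/(1+t_1^2)$. This forces $1+t_1^2=1$, contrary to $t_1\ne0$.
\end{proof}

The \emph{level} of a field that is not formally real is the least $s$ such that $-1$ is a sum of $s$ squares. The space $K^d$ is anisotropic exactly when $d$ is at most the level of $K$. We need two theorems of Pfister, which can also be found in \cite[Chapter XI]{lam}.
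\begin{enumerate}[(P1)]
\item For each $m$, the field $F_m=\R(x_1,\dots,x_{2^m})\big(\sqrt{-(x_1^2+\dots+x_{2^m}^2)}\big)$ has level $2^m$ \cite{pf65}.
\item In a field of transcendence degree at most $e$ over $\R$, every sum of squares is a sum of $2^e$ squares \cite{pf67}.
\end{enumerate}
Define $K_m=F_m((\eps))$, the field of formal Laurent series over $F_m$.

\begin{lemma}\label{fields}
$K_m$ has level $2^m$, and has elements satisfying \eqref{product} with $r=2^m+1$.
\end{lemma}
\begin{proof}
If a sum of $N$ squares in $K_m$ vanishes non-trivially, then the coefficients of lowest order give a non-trivial vanishing sum of $N$ squares in $F_m$. So the two fields have the same level $2^m=r-1$.

Choose $c_2,\dots,c_r\in F_m$ with $c_2^2+\dots+c_r^2=-1$, and put $t_j=\eps c_j$ for $j\ge2$. The product $\prod_{j\ge2}(1+t_j^2)$ is congruent to $1-\eps^2$ modulo $\eps^4$. Its inverse is therefore $1+\eps^2u$ for some power series $u$ with constant term $1$. By the binomial series, $u$ has a square root in $K_m$. Take $t_1=\eps\sqrt u$.
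\end{proof}

\section{No finite basis}

Fix $d\ge3$. For each $m$ with $2^m\ge d$ we have a frame $P_m=P(K_m^d)$, and a modular ortholattice $P_m^+=\LL(K_m^d)$.

\begin{theorem}\label{limit}
Each $P_m^+$ falsifies one of the equations $G_n$. But if $U$ is a non-principal ultrafilter on the indices $m$, then $\prod_U(P_m^+)$ satisfies every universal sentence true in $\LL(\R^d)$.
\end{theorem}
\begin{proof}
The first statement follows from Lemmas \ref{spiral} and \ref{fields}. For the second, let $K=\prod_UK_m$. For each $s$, there are only finitely many $m$ such that $-1$ is a sum of $s$ squares in $K_m$. So $K$ is formally real by \L o\'s's theorem. The frame $\prod_UP_m$ is isomorphic to $P(K^d)$, so Theorem \ref{ultra} embeds $\prod_U(P_m^+)$ into $\LL(K^d)$. Now apply Lemma \ref{real}.
\end{proof}

Thus any finite set of universal sentences true in $\LL(\R^d)$ holds in some $P_m^+$, and so does not imply all the $G_n$. That is already enough to deny $\LL(H)$ a finite basis. The ultraproduct works because each $K_m$ needs many elements to witness that it is not formally real. Using (P2) we can measure how many, and treat infinite sets of sentences as well.

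\begin{theorem}\label{kvar}
If $m>kd^2$, then $P_m^+$ satisfies every universal sentence in at most $k$ variables that is true in $\LL(\R^d)$.
\end{theorem}
\begin{proof}
Take any subspaces $A_1,\dots,A_k$ of $K_m^d$. Each is spanned by the columns of a $d\times d$ matrix. Let $K$ be the subfield of $K_m$ generated over $\R$ by the entries of these matrices. Its transcendence degree over $\R$ is at most $kd^2$.

If $-1$ were a sum of squares in $K$, then by (P2) it would be a sum of $2^{kd^2}$ squares. That is impossible, as $K_m$ has level $2^m$. So $K$ is formally real. The $A_j$ all lie in the image of the embedding $\LL(K^d)\mono\LL(K_m^d)$, and by Lemma \ref{real} the sentence is true in that image. Hence its quantifier-free part holds of $A_1,\dots,A_k$.
\end{proof}

\begin{theorem}\label{main}
Let $\LL$ be an ortholattice that satisfies every $G_n$ and has a subalgebra isomorphic to $\LL(\R^d)$ for some $d\ge3$. Then for each $k$ there is an equation true in $\LL$ that does not follow from all the $k$-variable universal sentences true in $\LL$. This applies to $\LL=\LL(H)$ for every Hilbert space $H$ of dimension at least three.
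\end{theorem}
\begin{proof}
A universal sentence true in $\LL$ is true in $\LL(\R^d)$. So if $m>kd^2$ and $2^m\ge d$, then by Theorem \ref{kvar} all the $k$-variable ones hold in $P_m^+$. But $P_m^+$ falsifies some $G_n$, by Theorem \ref{limit}.

The lattice $\LL(H)$ satisfies every $G_n$ by Lemma \ref{godowski}. It contains a copy of $\LL(\R^d)$, where $d=\dim H$ if this is finite and $d=3$ otherwise.
\end{proof}

In logical terms, no calculus given by finitely many axiom schemes and finitary rules that are sound in $\LL(H)$ can derive all of Hilbert quantum logic. The proof also covers a whole interval of varieties.

\begin{corollary}\label{interval}
If a variety of ortholattices contains $\LL(\R^3)$ and satisfies every $G_n$, then it has no equational basis in finitely many variables.
\end{corollary}
\begin{proof}
For large $m$, the lattice $\LL(K_m^3)$ satisfies all the $k$-variable equations of the variety but does not belong to it.
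\end{proof}

One such variety is that generated by all the finite-dimensional $\LL(H)$. Theorem \ref{main} also applies to the projection lattice of any von Neumann factor not of type $\mathrm I_1$ or $\mathrm I_2$. That lattice is a subalgebra of some $\LL(H)$, and the factor contains a unital copy of the $d\times d$ matrices for some $d\ge3$.

Since the counterexamples $P_m^+$ are themselves lattices of subspaces, these conclusions persist if we allow as extra axioms any equations that hold in all finite-dimensional anisotropic spaces. The generalised orthoarguesian equations of \cite{mp}, whose proofs use only linear algebra, are of this kind.

\section{Ultraproducts of Euclidean frames}

When $d$ is fixed, the embedding of Theorem \ref{ultra} keeps us among the modular ortholattices. We are going to show that when the dimension grows, the stable set lattices of ultraproducts contain every ortholattice. The first step is to represent a countable ortholattice in an inner product space.

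\begin{theorem}\label{represent}
Every countable ortholattice $\OO$ embeds into $\LL(E)$ for some infinite-dimensional real inner product space $E$.
\end{theorem}
\begin{proof}
Let $a_1,a_2,\dots$ list the non-zero elements of $\OO$, each of them infinitely often. Let $E$ be the real vector space with basis $e_1,e_2,\dots$, and put $t_l=4^{-l}$. Define a symmetric bilinear form by $\ip{e_j}{e_j}=1$ and, for $j<l$,
\[
\ip{e_j}{e_l}=\begin{cases}0&\text{if }a_j\le a_l',\\ (t_l)^j&\text{otherwise.}\end{cases}
\]
The off-diagonal entries of row $j$ of this matrix have sum at most
\[\textstyle \sum_{i<j}(t_j)^i+\sum_{l>j}t_l\le\frac13+\frac1{12}<1 .\]
So the matrix is strictly diagonally dominant, and the form is positive definite.

For $a\in\OO$, let $S_a$ be the span of $\{e_j:a_j\le a\}$. Then $S_0=0$, $S_1=E$ and $S_a\cap S_b=S_{a\land b}$. If $a\not\le b$, then any $e_j$ with $a_j=a$ lies in $S_a$ but not in $S_b$. It remains to prove that $S_a^\perp=S_{a'}$, for then every $S_a$ is stable and $a\mapsto S_a$ is an ortholattice embedding. We may assume $a\ne0$.

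If $a_j\le a'$ and $a_l\le a$, then $j\ne l$ and $a_j\le a_l'$, so $e_j\perp e_l$. Thus $S_{a'}\sub S_a^\perp$. Conversely, suppose $v=\sum_{j\le N}c_je_j$ is orthogonal to $S_a$. For each of the infinitely many $l>N$ with $a_l=a$ we have
\[ 0=\ip v{e_l}=\sum\{c_j(t_l)^j: j\le N\text{ and }a_j\not\le a'\}.\]
A polynomial with infinitely many roots is zero. So $c_j=0$ whenever $a_j\not\le a'$, which means that $v\in S_{a'}$.
\end{proof}

The next lemma is a version of the observation behind \cite{gold84}, that first-order statements about orthogonality cannot detect whether a space is complete.

\begin{lemma}\label{equiv}
If $E$ is an infinite-dimensional real inner product space and $U$ is a non-principal ultrafilter on the positive integers, then $P(E)$ is elementarily equivalent to $\prod_UP(\R^n)$.
\end{lemma}
\begin{proof}
By \L o\'s's theorem it suffices to show that the second player wins the $r$-round Ehrenfeucht--Fra\"{\i}ss\'e game on $P(E)$ and $P(\R^n)$ when $n\ge r$. She ensures that the vectors chosen in the two spaces correspond under a linear isometry between their spans. This preserves equality and orthogonality.

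Suppose that fewer than $r$ rounds have been played and a new vector $v$ is chosen. Write $v=v_0+v_1$, with $v_0$ in the current span and $v_1$ orthogonal to it. In the other space the current span is proper, so there is a vector $w_1$ orthogonal to it with the same length as $v_1$. She replies with $w_1$ plus the image of $v_0$.
\end{proof}

\begin{theorem}\label{universal}
Every ortholattice embeds into $Q^+$ for some ultraproduct $Q$ of Euclidean frames. Hence every ortholattice embeds into the MacNeille completion of a modular ortholattice.
\end{theorem}
\begin{proof}
Let $\mathcal S$ be the class of frames isomorphic to ultraproducts of Euclidean frames. It is closed under ultraproducts.

First let $\OO$ be countable, and take $E$ as in Theorem \ref{represent}. By Lemma \ref{equiv}, $P(E)$ is elementarily equivalent to a member of $\mathcal S$. The Keisler--Shelah theorem \cite[6.1.15]{ck} states that elementarily equivalent structures have isomorphic ultrapowers. So some ultrapower $P(E)^W$ belongs to $\mathcal S$. As in the proof of \cite[Theorem 7.3]{gold18}, Theorem \ref{ultra} now gives
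\[ \OO\mono P(E)^+\mono(P(E)^+)^W\mono(P(E)^W)^+ .\]

An arbitrary $\OO$ embeds into an ultraproduct of its finitely generated subalgebras. These are countable, so $\OO$ embeds into some $\prod_U(Q_i^+)$ with all $Q_i\in\mathcal S$. By Theorem \ref{ultra} it then embeds into $(\prod_UQ_i)^+$, and $\prod_UQ_i\in\mathcal S$.

Finally, if $Q=\prod_UP(\R^{n_i})$, then by Theorem \ref{ultra} the lattice $Q^+$ is a MacNeille completion of the modular ortholattice $\prod_U\LL(\R^{n_i})$.
\end{proof}

The second statement is an ortholattice analogue of Harding's theorem \cite{hard} that every lattice embeds into the MacNeille completion of a distributive lattice. From the first statement we get the promised extension of \cite{gold84}.

\begin{corollary}\label{elementary}
Suppose that an equation holds in every $\LL(\R^n)$, as it does if it holds in an infinite-dimensional $\LL(H)$. If the class of frames validating it is closed under ultraproducts, and in particular if that class is elementary, then the equation holds in all ortholattices.
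\end{corollary}
\begin{proof}
The class contains the Euclidean frames and hence their ultraproducts. Apply Theorem \ref{universal}.
\end{proof}

\section{Rules of inference}

A quasi-equation expresses a rule of inference. We show that the rules sound in an infinite-dimensional Hilbert space cannot be effectively listed, by writing quasi-equations that express the termination of nondeterministic machines.

The first task is to impose coordinates by means of equations. We use the Mermin--Peres square \cite{mermin}, a device that also lies behind the results on linear systems applied in \cite{fritz}. For $a\in\LL(H)$ let $\sigma_a=2\pi_a-1$. Put $a\lr b=(a\land b)\lor(a'\land b')$. The operators $\sigma_a$ and $\sigma_b$ commute if, and only if, their joint eigenspaces span $H$, which is the equation $(a\lr b)\lor(a\lr b')=1$. In that case $\sigma_{a\lr b}=\sigma_a\sigma_b$. Also $\sigma_{a'}=-\sigma_a$. So there is a finite set $\Phi(a,b,c,d)$ of equations asserting, of the operators $A=\sigma_a$, $B=\sigma_b$, $C=\sigma_c$ and $D=\sigma_d$, that each of the pairs
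\[ (A,B),\ (C,D),\ (A,C),\ (B,D),\ (AB,CD),\ (AC,BD) \]
commutes, and that $ABCD=-ACBD$.

Assume $\Phi$. The last condition gives $BC=-CB$. Also $CDAB=ABCD=-ACBD=-CADB$, so $DA=-AD$. It follows that if $H_0=c\land d$, then the four joint eigenspaces of $C$ and $D$ are $H_0$, $BH_0$, $AH_0$ and $ABH_0$. We identify $H_0^4$ with $H$ by
\[ (x_1,x_2,x_3,x_4)\mapsto x_1+Bx_2+Ax_3+ABx_4 .\]
Conversely, $\Phi$ can be satisfied in any $H_0^4$, by the corresponding permutations and sign changes of coordinates.

For a subspace $W$ of $\Q^4$, let $\widetilde W$ be the tensor product of its real span with $H_0$. When $W$ is a coordinate axis, $\widetilde W$ is a joint eigenspace of $C$ and $D$. When $W$ is spanned by $e_1+e_2$, $e_1+e_3$ or $e_1+e_4$, it is $b\land d$, $a\land c$ or $(a\lr b)\land(c\lr d)$ respectively. By von Staudt's constructions, these seven lines generate the subspace lattice of $\Q^4$. So each $\widetilde W$ is given by a term in $a,b,c,d$.

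We regard $H_0^2$ as the first two coordinates of $H_0^4$. For closed subspaces $X,Y$ of $H_0^2$, let $X\,;Y$ be the closure of the relational composite
\[\{(x,z):(x,y)\in X\text{ and }(y,z)\in Y\text{ for some }y\}.\]

\begin{lemma}\label{terms}
Given $\Phi$, the operation $X\,;Y$ and each of the operations $X\mapsto gX$ with $g\in\mathrm{GL}_2(\Q)$ are defined by ortholattice terms with parameters $a,b,c,d$. The terms do not depend on $H$ or on the values of the parameters.
\end{lemma}
\begin{proof}
Suppose that the planes $W_1,W_2\sub\Q^4$ have a common complement $W_0$, and that $X\sub\widetilde W_1$ is closed. Then $X+\widetilde W_0$ is closed, being the preimage of $X$ under a bounded projection. So $(X\lor\widetilde W_0)\land\widetilde W_2$ is the image of $X$ under the isomorphism $\widetilde W_1\to\widetilde W_2$ given by projection along $\widetilde W_0$. Every linear isomorphism between complementary planes is such a projection, and every isomorphism between planes factors through a plane complementary to both. So the action of any such isomorphism is given by a term. This covers $X\mapsto gX$.

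For $X\,;Y$, move $Y$ to the last two coordinates, join it with $X$, and intersect with the subspace $x_2=x_3$. Call the result $Z$. If $w$ is the sum of the first and fourth coordinate spaces, then $w\land(w'\lor Z)$ is the closure of $\pi_wZ$. Moving this to the first two coordinates gives $X\,;Y$.
\end{proof}

Write $\Gamma(T)=\{(x,Tx):x\in H_0\}$ for the graph of a bounded operator $T$ on $H_0$. By Lemma \ref{terms}, there are terms that compute the following from the graphs of $T$ and $T_1$ and a closed subspace $w\sub H_0$.
\begin{itemize}
\item $\Gamma(T_1T)$, which is $\Gamma(T)\,;\Gamma(T_1)$.
\item $\Gamma(T^*)$, by applying $(x,y)\mapsto(y,-x)$ to the orthocomplement of $\Gamma(T)$ in $H_0^2$.
\item $\Gamma(1-rT)$ for a non-zero rational $r$, by applying $(x,y)\mapsto(x,x-ry)$.
\item $\Gamma(T^{-1})$ when $T$ is invertible, by exchanging the coordinates.
\item The preimage $T^{-1}[w]$, since $T^{-1}[w]\oplus0=\Gamma(T)\,;(w\oplus0)$.
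\end{itemize}
We can also say by equations that a closed $X\sub H_0^2$ is the graph of an isometry of $H_0$ into itself. Orthogonality of $X$ to its image under $(x,y)\mapsto(x,-y)$ says that $X$ is the graph of an isometry, whose domain is closed because $X$ is. Then $X\lor(0\oplus H_0)=H_0^2$ says that this domain is $H_0$.

A \emph{machine} $M$ has $k$ counters holding natural numbers, a finite set of states including an initial state $s_0$, and a finite set of transitions $(s,\iota,s')$. The instruction $\iota$ acts on one counter $j$, in one of four ways:
\begin{itemize}
\item $\mathsf{inc}_j$ adds $1$ to it;
\item $\mathsf{dec}_j$ requires it to be positive, and subtracts $1$;
\item $\mathsf{zero}_j$ requires it to be $0$, and leaves it unchanged;
\item $\mathsf{guess}_j$ requires it to be $0$, and sets it to an arbitrary natural number.
\end{itemize}
A \emph{configuration} is a pair $(s,\mathbf n)$ with $s$ a state and $\mathbf n\in\N^k$. We say that $M$ \emph{terminates} if it has no infinite run from $(s_0,\mathbf 0)$.

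Termination is $\Pi^1_1$-hard (compare \cite{ap}). Indeed, well-foundedness of a primitive recursive tree of finite sequences of numbers is a $\Pi^1_1$-complete problem \cite{rogers}, and the first three kinds of instruction suffice to compute all recursive functions \cite{minsky}. So from such a tree we can construct a machine that repeatedly guesses the next entry of a sequence, and stops when the sequence leaves the tree.

\begin{theorem}\label{rules}
If $H$ is an infinite-dimensional Hilbert space, then the set of quasi-equations true in $\LL(H)$ is $\Pi^1_1$-hard. Consequently it is not implied by any recursively enumerable set of first-order sentences true in $\LL(H)$.
\end{theorem}
\begin{proof}
Let $M$ be a machine with $k$ counters. Consider isometries $S_1,\dots,S_k$ of $H_0$ such that
\begin{equation}\label{commute}
S_iS_j=S_jS_i\quad\text{and}\quad S_i^*S_j=S_jS_i^*\qquad(i\ne j).
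\end{equation}
To the four instructions on counter $j$, in the order listed, assign the operators $T_\iota$ given by
\[ S_j,\qquad S_j^*,\qquad 1-S_jS_j^*,\qquad (1-\tfrac12S_j)^{-1}(1-S_jS_j^*).\]
Put $N=\bigcap_j\ker S_j^*$, and write $S^{\mathbf n}=S_1^{n_1}\cdots S_k^{n_k}$. From \eqref{commute} and the geometric series we get, for $v\in N$,
\begin{equation}\label{step}
T_\iota S^{\mathbf n}v=\sum_{\mathbf m}c_{\mathbf m}S^{\mathbf m}v ,
\end{equation}
where $\mathbf m$ ranges over the possible results of applying $\iota$ to $\mathbf n$. Here $c_{\mathbf m}=2^{-m_j}$ if $\iota$ is $\mathsf{guess}_j$, and $c_{\mathbf m}=1$ otherwise.

Define a quasi-equation $q_M$ whose variables are $a,b,c,d$, a variable $X_j$ for each counter, and a variable $w_s$ for each state. Its premisses say that $\Phi$ holds; that the $X_j$ are the graphs of isometries $S_j$ of $H_0$ satisfying \eqref{commute}; that each $w_s\sub H_0$; and that for each state $s$,
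\begin{equation}\label{closed}
\bigcap\{T_\iota^{-1}[w_{s'}]:(s,\iota,s')\text{ is a transition}\}\sub w_s ,
\end{equation}
an empty intersection being $H_0$. Its conclusion is $N\sub w_{s_0}$. By the remarks following Lemma \ref{terms}, all these statements are expressed by equations that can be computed from $M$. We show that $q_M$ holds in $\LL(H)$ if, and only if, $M$ terminates.

Suppose that $M$ terminates and that the premisses hold. Let $v\in N$. The successor relation is well-founded on the configurations from which there is no infinite run. We prove by induction on it that $S^{\mathbf n}v\in w_s$ for each such configuration $(s,\mathbf n)$. For any transition $(s,\iota,s')$, every vector on the right of \eqref{step} lies in $w_{s'}$ by the induction hypothesis. As $w_{s'}$ is closed, $S^{\mathbf n}v\in T_\iota^{-1}[w_{s'}]$. So \eqref{closed} gives $S^{\mathbf n}v\in w_s$. The configuration $(s_0,\mathbf 0)$ now yields $v\in w_{s_0}$.

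Suppose instead that $M$ does not terminate. Let $H_0=\ell^2(\N^k,H)$. Since $H$ is infinite-dimensional, we may identify it with $H_0^4$ and so satisfy $\Phi$. Let $S_j$ be the shift in direction $j$. Then \eqref{commute} holds, and $N$ consists of the functions supported at $\mathbf 0$. Let $w_s$ be the space of functions that vanish at every $\mathbf n$ such that there is an infinite run from $(s,\mathbf n)$. Then $N\not\sub w_{s_0}$.

It remains to check \eqref{closed}. Take $f$ in its left side, and suppose there is an infinite run from $(s,\mathbf n)$. Let its first step use the transition $(s,\iota,s')$ and lead to $(s',\mathbf m)$. Since $T_\iota f\in w_{s'}$, we have $(T_\iota f)(\mathbf m)=0$. But $\mathbf n$ is the only tuple from which $\iota$ can produce $\mathbf m$, so \eqref{step} gives $(T_\iota f)(\mathbf m)=c_{\mathbf m}f(\mathbf n)$. Hence $f(\mathbf n)=0$, showing that $f\in w_s$. Thus $q_M$ fails.

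This proves $\Pi^1_1$-hardness. If a recursively enumerable set of sentences true in $\LL(H)$ implied all its quasi-equations, then these too would be recursively enumerable, by the completeness theorem.
\end{proof}

Two questions are left unanswered by our arguments. The lattices of Section 4 falsify Godowski's equations, so they do not show whether finitely many further axioms would suffice once all the known infinite families are assumed. Also, by \cite[Corollary 7.2]{gold18}, a class of polarities closed under ultraproducts generates a variety closed under canonical extensions. Corollary \ref{elementary} shows that the laws of Hilbert space give no proper variety of ortholattices by that route. We do not know whether one of them, not already a law of all ortholattices, could be preserved by canonical extensions for some other reason.

\begin{thebibliography}{99}

\bibitem{adams} Adams, D.H.: The completion by cuts of an orthocomplemented modular lattice. Bull. Austral. Math. Soc. \textbf{1} (1969)

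\bibitem{ap} Apt, K.R., Plotkin, G.D.: Countable nondeterminism and random assignment. J. ACM \textbf{33} (1986)

\bibitem{bvn} Birkhoff, G., von Neumann, J.: The logic of quantum mechanics. Ann. of Math. \textbf{37} (1936)

\bibitem{ck} Chang, C.C., Keisler, H.J.: Model Theory. North-Holland (1973)

\bibitem{dcg} Dalla Chiara, M.L., Giuntini, R.: Quantum logics. In: Handbook of Philosophical Logic, 2nd edn., vol. 6. Kluwer (2002)

\bibitem{dhmw} Dunn, J.M., Hagge, T.J., Moss, L.S., Wang, Z.: Quantum logic as motivated by quantum computing. J. Symbolic Logic \textbf{70} (2005)

\bibitem{fritz} Fritz, T.: Quantum logic is undecidable. Arch. Math. Logic \textbf{60} (2021)

\bibitem{ghv} Gehrke, M., Harding, J., Venema, Y.: MacNeille completions and canonical extensions. Trans. Amer. Math. Soc. \textbf{358} (2006)

\bibitem{god} Godowski, R.: Varieties of orthomodular lattices with a strongly full set of states. Demonstratio Math. \textbf{14} (1981)

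\bibitem{gg} Godowski, R., Greechie, R.: Some equations related to states on orthomodular lattices. Demonstratio Math. \textbf{17} (1984)

\bibitem{gold74} Goldblatt, R.: Semantic analysis of orthologic. J. Philos. Logic \textbf{3} (1974)

\bibitem{gold84} Goldblatt, R.: Orthomodularity is not elementary. J. Symbolic Logic \textbf{49} (1984)

\bibitem{gold18} Goldblatt, R.: Canonical extensions and ultraproducts of polarities. Algebra Universalis \textbf{79} (2018). Results are numbered as in the arXiv version

\bibitem{hard} Harding, J.: Any lattice can be regularly embedded into the MacNeille completion of a distributive lattice. Houston J. Math. \textbf{19} (1993)

\bibitem{herr} Herrmann, C.: On the equational theory of projection lattices of finite von Neumann factors. J. Symbolic Logic \textbf{75} (2010)

\bibitem{hig} Higuchi, J.R.: A countable three-generated orthomodular lattice with no $\sigma$-complete embedding. arXiv:2610.14859 (2026)

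\bibitem{lam} Lam, T.Y.: Introduction to Quadratic Forms over Fields. American Mathematical Society (2005)

\bibitem{may85} Mayet, R.: Varieties of orthomodular lattices related to states. Algebra Universalis \textbf{20} (1985)

\bibitem{may06} Mayet, R.: Equations holding in Hilbert lattices. Internat. J. Theoret. Phys. \textbf{45} (2006)

\bibitem{mp} Megill, N.D., Pavi\v{c}i\'c, M.: Equations, states, and lattices of infinite-dimensional Hilbert spaces. Internat. J. Theoret. Phys. \textbf{39} (2000)

\bibitem{mermin} Mermin, N.D.: Simple unified form for the major no-hidden-variables theorems. Phys. Rev. Lett. \textbf{65} (1990)

\bibitem{minsky} Minsky, M.: Computation: Finite and Infinite Machines. Prentice-Hall (1967)

\bibitem{pf65} Pfister, A.: Zur Darstellung von $-1$ als Summe von Quadraten in einem K\"orper. J. London Math. Soc. \textbf{40} (1965)

\bibitem{pf67} Pfister, A.: Zur Darstellung definiter Funktionen als Summe von Quadraten. Invent. Math. \textbf{4} (1967)

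\bibitem{piron} Piron, C.: Foundations of Quantum Physics. Benjamin (1976)

\bibitem{rogers} Rogers, H.: Theory of Recursive Functions and Effective Computability. McGraw-Hill (1967)

\end{thebibliography}

\end{document}
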